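\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vf}{\varphi}
\newcommand{\ob}{{\bar 1}}
\newcommand{\Zb}{\bar Z}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Short Proof of Obstruction Flat Rigidity]{A Short Proof of the Obstruction Flat Rigidity of the CR $3$-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The obstruction density of a strictly pseudoconvex CR manifold is the local invariant that appears as the first logarithmic coefficient in the solution of Fefferman's Monge--Amp\`ere equation. Curry and Ebenfelt proved that a CR structure on $S^3$ which is close to the standard one and has vanishing obstruction density is equivalent to the standard one, with no embeddability assumption. Their proof depends on a slice theorem for the contact diffeomorphism group. We give a short proof that needs no slice theorem. After the contact form has been normalized by the ordinary implicit function theorem, integrating the equation against a single test function shows that the torsion vanishes. The argument applies to every deformation tensor that is small in the Folland--Stein norm of order three.
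\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper gives a new proof of the theorem of Curry and Ebenfelt \cite{CE-rigidity} that the standard CR $3$-sphere has no nontrivial small obstruction flat deformations. The simplification comes from treating the pseudohermitian torsion of a well chosen contact form as the unknown, in place of the deformation tensor.

We first recall where the problem comes from. On a smooth bounded strictly pseudoconvex domain $\Omega\subset\CC^n$, $n\geq 2$, Fefferman's equation \cite{Fefferman}
\[
(-1)^n\det\begin{pmatrix} U & U_{\bar k}\\ U_j & U_{j\bar k}\end{pmatrix}=1 \ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega,
\]
has a positive solution for which $-\log U$ is the potential of a complete K\"ahler--Einstein metric \cite{ChengYau}. The boundary expansion of $U$ generally contains logarithms \cite{LeeMelrose}. Graham \cite{Graham} showed that they all disappear when the first logarithmic coefficient vanishes on $\partial\Omega$, and that this boundary value is a local CR invariant. Up to a constant factor it is the \emph{obstruction density} $\cO$. It makes sense on any strictly pseudoconvex CR manifold, embeddable or not, and the manifold is called \emph{obstruction flat} when $\cO\equiv0$.

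Spherical CR manifolds are obstruction flat. For compact CR $3$-manifolds the converse is known in the presence of an infinitesimal symmetry \cite{Ebenfelt,CE-I}, for boundaries of domains $C^1$ close to the ball in $\CC^2$ \cite{CE-II}, and for real ellipsoids \cite{GKLS}. Abstract deformations of the sphere pose a different problem, because the linearized equation then has an infinite dimensional space of nontrivial solutions \cite[Theorem 1.1]{CE-rigidity}. The main result of \cite{CE-rigidity} is that rigidity holds all the same. (All CR structures below are smooth.)

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{CE-rigidity}}]\label{thm:main}
In the space of CR structures on $S^3$, the standard structure has a $C^5$ open neighborhood whose obstruction flat members are exactly those CR equivalent to the standard structure.
\end{theorem}

In \cite{CE-rigidity} this is stated for the $C^k$ topology with $k$ large, for instance $k=10$. Gray's theorem reduces it to structures with the standard contact distribution. These are described by a deformation tensor $\vf\in C^\infty(S^3,\CC)$, and for them we prove the following, where $\|\cdot\|_3$ is the Folland--Stein norm counting three horizontal derivatives in $L^2$.

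\begin{theorem}\label{thm:FS}
There is $\epsilon_0>0$ such that every obstruction flat CR structure whose deformation tensor satisfies $\|\vf\|_3<\epsilon_0$ is CR equivalent to the standard sphere.
\end{theorem}

The proof in \cite{CE-rigidity} first moves $\vf$ into a linear slice by a contact diffeomorphism. This uses a refinement \cite{CE-slice} of the Cheng--Lee slice theorem \cite{ChengLee95}, which is an application of the Nash--Moser theorem. One component of $\vf$ is then controlled by estimating the nonlinear sixth order equation $\cO=0$, and the other by the identity $\int\cO=0$. The resulting statement about the slice, \cite[Theorem 9.1]{CE-rigidity}, is recovered in Remark \ref{rem:slice}.

Here $\vf$ is left as it is. We rescale the contact form so that the scalar curvature is $2$ plus a linear function, and the Bianchi identity bounds this linear function by the torsion $a=iA_{11}$. The Cartan tensor $Q$ then equals $La$ up to a small relative error, where $L$ is a second order operator that is diagonal in spherical harmonics. Obstruction flatness says that $Q$ is orthogonal to $\nabla_1\nabla_1f+af$ for every $f$. The key observation is that, on the standard sphere, $L$ is negative definite on the range of $\nabla_1\nabla_1$ and positive definite on the orthogonal complement. We choose $f$ near $1$ so as to reverse the sign of the part of $a$ lying in that range, and orthogonality forces $a=0$.

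Two ideas are taken from \cite{CE-rigidity}: the case $f=1$ of the orthogonality relation has a sign in the nonembeddable directions, and $\|\cdot\|_3$ is the norm in which to estimate the errors. Our normalization is the first step of the usual Lyapunov--Schmidt reduction of the CR Yamabe equation; see \cite{MU}, and \cite{CMY,AP} for perturbed CR structures. A similar change of sign between embeddable and nonembeddable directions occurs in the second variation of the total scalar curvature \cite{ACMY}. No result of \cite{CE-rigidity} or \cite{CE-slice} is used. Apart from standard pseudohermitian identities and textbook differential geometry, we quote only the Sobolev embedding and regularity theorems of Folland and Stein.

Sections \ref{sec:ph} and \ref{sec:sphere} fix notation and state these standard facts. The contact form is chosen in Section \ref{sec:def}, the test function is constructed in Section \ref{sec:linear}, and both theorems are proved in Section \ref{sec:rigidity}.

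\section{Pseudohermitian Structures and the Obstruction Density}\label{sec:ph}

The formulae of this section can be found in \cite{Lee88,ChengLee90} and \cite[Section 3]{CE-I}. Let $\theta$ be a positive contact form on a compact strictly pseudoconvex CR $3$-manifold, with Reeb field $T$. Let $Z_1$ be a global frame of $T^{1,0}$ of unit Levi length, and let $(\theta,\theta^1,\theta^\ob)$ be dual to $(T,Z_1,Z_\ob)$. The Tanaka--Webster connection form $\omega=-\bar\omega$, the torsion $A_{11}$ and the scalar curvature $R$ satisfy
\begin{equation}\label{eq:structure}
\begin{gathered}
d\theta=i\theta^1\wedge\theta^\ob,\qquad d\theta^1=\theta^1\wedge\omega+A_{\ob\ob}\,\theta\wedge\theta^\ob,\\
d\omega=R\,\theta^1\wedge\theta^\ob+(\nabla_\ob A_{11})\,\theta^1\wedge\theta-(\nabla_1A_{\ob\ob})\,\theta^\ob\wedge\theta.
\end{gathered}
\end{equation}
We identify tensors with their components. The \emph{weight} $k$ of a component is its number of lower indices $1$ minus its number of lower indices $\ob$. With $\gamma=\omega(Z_1)$, on components of weight $k$ we have
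\begin{gather}
\nabla_1=Z_1-k\gamma,\qquad \nabla_\ob=Z_\ob+k\bar\gamma,\label{eq:nabla}\\
-i\nabla_0=\nabla_1\nabla_\ob-\nabla_\ob\nabla_1+kR.\label{eq:comm}
\end{gather}
Put $a=iA_{11}$, which has weight $2$. The Bianchi identity reads
\begin{equation}\label{eq:bianchi}
\nabla_0R=2\im(\nabla_\ob\nabla_\ob a).
\end{equation}
The Cartan tensor is $Q=-\frac16\nabla_1\nabla_1R-\frac i2RA_{11}+\nabla_0A_{11}+\frac{2i}3\nabla_1\nabla_\ob A_{11}$. By \eqref{eq:comm},
\begin{equation}\label{eq:Q}
Q=-\tfrac16\nabla_1\nabla_1R+\left(\tfrac53\nabla_1\nabla_\ob-\nabla_\ob\nabla_1+\tfrac32R\right)a.
\end{equation}
The obstruction density is $\cO=\frac13(\nabla_\ob\nabla_\ob Q+\bar aQ)$. A change of contact form multiplies $Q$ and $\cO$ by nowhere vanishing functions. Integrating $\cO\bar f$ by parts twice, we see that an obstruction flat structure satisfies
\begin{equation}\label{eq:weak}
\int Q\;\overline{(\nabla_1\nabla_1f+af)}\;\theta\wedge d\theta=0
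\end{equation}
for every contact form $\theta$ and every smooth complex function $f$.

\section{The Standard Sphere and its Folland--Stein Spaces}\label{sec:sphere}

On the unit sphere $S^3\subset\CC^2$, with coordinates $(z,w)$, let
\[
\theta_0=-i(\bar z\,dz+\bar w\,dw),\qquad Z=\bar w\,\partial_z-\bar z\,\partial_w,
\]
and let $T_0$ be the Reeb field of $\theta_0$. The frame $(T_0,Z,\Zb)$ is invariant under the simply transitive action of $\mathrm{SU}(2)$, with $[\Zb,Z]=iT_0$ and $[Z,T_0]=2iZ$. For this frame $\omega=-2i\theta_0$, $a=0$ and $R=2$, so $Q$ and $\cO$ vanish.

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product of $\theta_0\wedge d\theta_0$, for which $Z^*=-\Zb$. We write $f=\sum f_{p,q}$ for the orthogonal decomposition of $f$ into the spaces $H_{p,q}$ of spherical harmonics of bidegree $(p,q)$. The field $Z$ maps $H_{p,q}$ to $H_{p-1,q+1}$, the field $\Zb$ maps it to $H_{p+1,q-1}$, and on $H_{p,q}$ (see \cite{Folland72})
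\begin{equation}\label{eq:eigen}
Z\Zb=-q(p+1),\qquad \Zb Z=-p(q+1),\qquad T_0=i(p-q).
\end{equation}
Thus for $p\geq1$ the map $Z:H_{p,q}\to H_{p-1,q+1}$ is a bijection that multiplies $L^2$ norms by $\sqrt{p(q+1)}$.

For $s\in\mathbb Z$ let $W^s$ be the completion of $C^\infty(S^3,\CC)$ in the norm
\[
\|f\|_s^2=\sum_{p,q}(p+1)^s(q+1)^s\|f_{p,q}\|_{L^2}^2,
\]
and let $W^s_\RR$ be its real part. Then $|\langle f,h\rangle|\leq\|f\|_{-1}\|h\|_1$, the operators $Z,\Zb:W^s\to W^{s-1}$ and $T_0:W^s\to W^{s-2}$ are bounded, and $\bigcap_sW^s=C^\infty$. For $s\geq0$, \eqref{eq:eigen} shows that $W^s$ is the Folland--Stein space of functions with $s$ derivatives along $\ker\theta_0$ in $L^2$. We quote two facts from \cite{FollandStein,Folland75}; see also \cite[Section 5]{JerisonLee}.
\begin{itemize}
\item \emph{Embedding.} The inclusions $W^1\subset L^4$ and $W^3\subset C^0$ are continuous.
\item \emph{Regularity.} Let $\Delta_b=-(\nabla_1\nabla_\ob+\nabla_\ob\nabla_1)$ be the sublaplacian of a smooth pseudohermitian structure with contact distribution $\ker\theta_0$. If $f\in L^2$ and $\Delta_bf\in W^s$ with $s\geq0$, then $f\in W^{s+2}$.
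\end{itemize}

\begin{lemma}\label{lem:product}
Multiplication is continuous on the following spaces:
\begin{align*}
W^3\times W^s&\to W^s\quad(-1\leq s\leq3), & W^1\times W^1&\to W^0,\\
W^2\times W^s&\to W^{s-1}\quad(0\leq s\leq3), & W^s\times W^s&\to W^s\quad(s\geq3).
\end{align*}
\end{lemma}

\begin{proof}
If the target is $W^m$ with $m\geq0$, expand a horizontal derivative of order at most $m$ of the product by the Leibniz rule. In each term either both factors lie in $W^1\subset L^4$, or one lies in $W^3\subset C^0$ and the other in $L^2$. The two cases with target $W^{-1}$ are dual to $W^3\times W^1\to W^1$ and $W^2\times W^1\to W^0$.
\end{proof}

\section{Deformations and the Choice of Contact Form}\label{sec:def}

A smooth function $\vf$ with $|\vf|<1$ is the \emph{deformation tensor} of the CR structure whose bundle $T^{1,0}$ is spanned by $Z+\vf\Zb$. Given also a real function $u$, we use the contact form and unit frame
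\[
\theta=e^{2u}\theta_0,\qquad Z_1=\alpha Z+\beta\Zb,\qquad\text{where }\ \alpha=\frac{e^{-u}}{\sqrt{1-|\vf|^2}},\quad\beta=\vf\alpha.
\]

\begin{lemma}\label{lem:smooth}
The quantities $a,R\in W^1$ and the bounded operators $\nabla_1,\nabla_\ob:W^s\to W^{s-1}$ (for $0\leq s\leq3$ and any fixed weight) extend to smooth functions of $(\vf,u)$ near the origin of $W^3\times W^3_\RR$. Their values at the origin are $0$, $2$, $Z$ and $\Zb$.
\end{lemma}

\begin{proof}
Since $W^3$ is a Banach algebra, power series show that $\alpha,\beta,e^{\pm u}\in W^3$ depend smoothly on $(\vf,u)$. We build everything else from these by bounded linear maps and the products of Lemma \ref{lem:product}. Evaluating \eqref{eq:structure} on the frame gives
\begin{equation}\label{eq:brackets}
\begin{gathered}
{}[Z_\ob,Z_1]=iT-\bar\gamma Z_1+\gamma Z_\ob,\qquad [Z_1,T]=A_{11}Z_\ob-\omega(T)Z_1,\\
R=i\omega(T)-Z_1\bar\gamma-Z_\ob\gamma-2|\gamma|^2.
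\end{gathered}
\end{equation}
By \eqref{eq:structure}, $\gamma$ is also the divergence of $Z_1$ with respect to the volume form $\theta\wedge d\theta=e^{4u}\theta_0\wedge d\theta_0$. Hence
\[
\gamma=Z\alpha+\Zb\beta+4Z_1u\in W^2,
\]
and the claim about $\nabla_1$ and $\nabla_\ob$ follows from \eqref{eq:nabla}. The first identity in \eqref{eq:brackets} gives $T=e^{-2u}T_0+\tau Z+\bar\tau\Zb$ with
\[
i\tau=Z_\ob\alpha-Z_1\bar\beta+\bar\gamma\alpha-\gamma\bar\beta\in W^2.
\]
Therefore the horizontal field
\[
[Z_1,T]=(Z_1\tau-T\alpha+2ie^{-2u}\alpha)\,Z+(Z_1\bar\tau-T\beta-2ie^{-2u}\beta)\,\Zb
\]
has coefficients in $W^1$. Since $Z=e^{2u}(\alpha Z_1-\beta Z_\ob)$, the second identity gives $A_{11},\omega(T)\in W^1$, and the third then gives $R\in W^1$.
\end{proof}

Let $E$ be the space of real functions in $H_{1,0}\oplus H_{0,1}$, that is, of linear functions on $\RR^4$ restricted to $S^3$. From now on $C$ denotes an absolute constant, which may change from line to line.

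\begin{proposition}\label{prop:gauge}
If $\vf$ is smooth and $\|\vf\|_3$ is sufficiently small, there is a smooth real function $u$ with $\|u\|_3\leq C\|\vf\|_3$ such that $R(\vf,u)=2+\ell$ for some $\ell\in E$.
\end{proposition}

\begin{proof}
Let $\Delta_b^\vf$ be the sublaplacian of the structure $\vf$ with contact form $\theta_0$. The transformation law for the scalar curvature \cite{Lee86} is
\begin{equation}\label{eq:yamabe}
R(\vf,u)\,v^3=4\Delta_b^\vf v+R(\vf,0)\,v,\qquad v=e^u,
\end{equation}
and by continuity it holds for small $u\in W^3_\RR$. So the derivative of $R$ in $u$ at the origin is $4(\Delta_b^0-1)$, which acts on $H_{p,q}$ by $4(2pq+p+q-1)$. This number vanishes if $p+q=1$, and otherwise its absolute value is comparable to $(p+1)(q+1)$. Thus
\[
(u,\ell)\mapsto4(\Delta_b^0-1)u-\ell
\]
is an isomorphism from $(W^3_\RR\cap E^\perp)\times E$ onto $W^1_\RR$. By Lemma \ref{lem:smooth} and the implicit function theorem in Banach spaces, the equation $R(\vf,u)=2+\ell$ has a solution $(u,\ell)$ that depends smoothly on small $\vf\in W^3$ and vanishes at $\vf=0$. In particular $\|u\|_3\leq C\|\vf\|_3$.

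When $\vf$ is smooth, \eqref{eq:yamabe} becomes $4\Delta_b^\vf v=(2+\ell)v^3-R(\vf,0)v$, an equation with smooth coefficients. If $v\in W^s$ with $s\geq3$, its right side is in $W^s$, so $v\in W^{s+2}$. Hence $v$ and $u=\log v$ are smooth.
\end{proof}

\section{The Linear Estimate via Spherical Harmonics}\label{sec:linear}

On the standard sphere, the operator acting on $a$ in \eqref{eq:Q} is
\[
L=\tfrac53Z\Zb-\Zb Z+3.
\]

\begin{lemma}\label{lem:test}
For every $a\in C^\infty(S^3,\CC)$ there is $g\in C^\infty(S^3,\CC)$ such that
\[
\|g\|_3\leq C\|a\|_1\qquad\text{and}\qquad\langle La,\,a+Z^2g\rangle\geq\tfrac19\|a\|_1^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:eigen}, $L$ acts on $H_{p,q}$ by\footnote{The multiplier in Lemma 6.2 of the arXiv version of \cite{CE-rigidity} corresponds to $(p-q+4)\lambda_{p,q}$, but has the opposite sign on the term $\frac23q(p+1)$. Our sign comes from $Z\Zb\leq0$. Both versions are positive for $q\leq1$, the range considered in that lemma.}
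\[
\lambda_{p,q}=\left(1-\tfrac23q\right)(p+1)+(2-q).
\]
Both summands are positive if $q\leq1$, and both are nonpositive if $q\geq2$. Hence
\[
|\lambda_{p,q}|\geq\left|1-\tfrac23q\right|(p+1)\geq\tfrac19(p+1)(q+1).
\]
For $q\geq2$ the map $Z^2:H_{p+2,q-2}\to H_{p,q}$ is a bijection multiplying $L^2$ norms by $\sqrt{(p+1)(p+2)(q-1)q}$, which is comparable to $(p+1)(q+1)$. So there is a smooth $g$ with $Z^2g=-2\sum_{p\geq0,\,q\geq2}a_{p,q}$ and $\|g\|_3\leq C\|a\|_1$. Adding $Z^2g$ to $a$ changes the sign of exactly those components for which $\lambda_{p,q}<0$. Therefore
\[
\langle La,\,a+Z^2g\rangle=\sum_{p,q}|\lambda_{p,q}|\,\|a_{p,q}\|_{L^2}^2\geq\tfrac19\|a\|_1^2.\qedhere
\]
\end{proof}

\section{The Rigidity Theorem}\label{sec:rigidity}

\begin{proof}[Proof of Theorem \ref{thm:FS}]
Let $\vf$ be obstruction flat, with $\epsilon=\|\vf\|_3$ small. Take $\theta=e^{2u}\theta_0$ from Proposition \ref{prop:gauge}, so that $R=2+\ell$ with $\ell\in E$. By Lemma \ref{lem:smooth},
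\begin{equation}\label{eq:small}
\|a\|_1+\|e^{4u}-1\|_3\leq C\epsilon.
\end{equation}
By the same lemma, on components of weight $0$ or $2$ the operators
\begin{equation}\label{eq:ops}
\nabla_1\nabla_1-Z^2,\quad\nabla_1\nabla_\ob-Z\Zb,\quad\nabla_\ob\nabla_1-\Zb Z,\quad\nabla_\ob\nabla_\ob-\Zb^2
\end{equation}
have norm at most $C\epsilon$ from $W^1$ to $W^{-1}$ and from $W^3$ to $W^1$.

\smallskip
\emph{Step 1: $Q$ is close to $La$.} Since $T_0=\pm i$ on $H_{1,0}$ and $H_{0,1}$, we have $\|\ell\|_1=2\|T_0\ell\|_{-1}$. By \eqref{eq:comm} and \eqref{eq:ops}, $\|T_0\ell-\nabla_0\ell\|_{-1}\leq C\epsilon\|\ell\|_1$. By the Bianchi identity \eqref{eq:bianchi}, $\|\nabla_0\ell\|_{-1}\leq C\|a\|_1$. For small $\epsilon$ these combine to give
\begin{equation}\label{eq:ell}
\|\ell\|_1\leq C\|a\|_1.
\end{equation}
As $Z^2\ell=0$, formula \eqref{eq:Q} can be written
\[
Q-La=-\tfrac16(\nabla_1\nabla_1-Z^2)\ell+\tfrac53(\nabla_1\nabla_\ob-Z\Zb)a-(\nabla_\ob\nabla_1-\Zb Z)a+\tfrac32\ell a.
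\]
Here $\|\ell a\|_{-1}\leq C\|\ell\|_1\|a\|_1\leq C\epsilon\|\ell\|_1$. So \eqref{eq:ops} and \eqref{eq:ell} yield
\begin{equation}\label{eq:Qclose}
\|Q-La\|_{-1}\leq C\epsilon\|a\|_1.
\end{equation}

\smallskip
\emph{Step 2: the torsion vanishes.} Let $g$ be given by Lemma \ref{lem:test}, and put
\[
f=1+g,\qquad b=a+Z^2g,\qquad h=e^{4u}(\nabla_1\nabla_1f+af).
\]
Then $\langle Q,h\rangle=0$ by \eqref{eq:weak}. Moreover,
\[
h-b=(e^{4u}-1)\,b+e^{4u}\big((\nabla_1\nabla_1-Z^2)g+ag\big).
\]
We have $\|b\|_1+\|g\|_3\leq C\|a\|_1$. So \eqref{eq:small}, \eqref{eq:ops} and the product $W^3\times W^1\to W^1$ give $\|h-b\|_1\leq C\epsilon\|a\|_1$. Also $\|Q\|_{-1}\leq C\|a\|_1$ by \eqref{eq:Qclose}. Consequently
\[
\tfrac19\|a\|_1^2\leq\langle La,b\rangle=\langle La-Q,b\rangle+\langle Q,b-h\rangle\leq C\epsilon\|a\|_1^2.
\]
For small $\epsilon$ this forces $a=0$, and then $R=2$ by \eqref{eq:ell}.

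\smallskip
\emph{Step 3: the structure is standard.} Now \eqref{eq:structure} shows that $\omega+2i\theta$ is closed, so it equals $i\,dt$ for a real function $t$ on $S^3$. After $\theta^1$ is replaced by $e^{it}\theta^1$, the structure equations become
\[
d\theta=i\theta^1\wedge\theta^\ob,\qquad d\theta^1=2i\theta\wedge\theta^1.
\]
These are the Maurer--Cartan equations of the standard coframe of $S^3=\mathrm{SU}(2)$. On a simply connected manifold, any solution of the Maurer--Cartan equations is the pullback of the invariant coframe by a smooth map into the group \cite[Chapter 3]{Sharpe}. We obtain a local CR diffeomorphism from the deformed sphere to the standard one. It is a covering map by compactness, and hence a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A structure equivalent to the standard one is obstruction flat, by the invariance of $\cO$. Conversely, consider an obstruction flat structure whose bundle $T^{1,0}$ is $C^5$ close to the standard one. Its contact distribution is the kernel of a form $\eta$ that is $C^5$ close to $\theta_0$. We follow Moser's proof of Gray's theorem \cite{Gray}. For $0\leq t\leq1$ put $\eta_t=(1-t)\theta_0+t\eta$, and define $V_t\in\ker\eta_t$ by
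\[
d\eta_t(V_t,\cdot)=\theta_0-\eta\quad\text{on }\ker\eta_t.
\]
This field is $C^4$ small, so its time one flow is $C^4$ close to the identity. The flow carries $\ker\theta_0$ to $\ker\eta$. It therefore pulls our structure back to an obstruction flat structure on $\ker\theta_0$ whose deformation tensor is small in $C^3$, and hence in $W^3$. Now apply Theorem \ref{thm:FS}.
\end{proof}

\begin{remark}\label{rem:slice}
The slice used in \cite{CE-rigidity} consists of the smooth $\vf$ such that $\vf_{p,q}=0$ unless $q\leq1$ or $q\geq p+4$, and such that each $\Zb^2\vf_{p,p+4}$ is real. Theorem 9.1 of that paper says that an obstruction flat $\vf$ in the slice with $\|\vf\|_3$ small is zero. This was not needed above, but it follows from Theorem \ref{thm:FS} by a linear computation.

Take $u=0$. By Lemmas \ref{lem:product} and \ref{lem:smooth}, the map $\vf\mapsto Q$ is smooth from $W^3$ to $W^{-1}$ near $0$. By Theorem \ref{thm:FS} it vanishes at our $\vf$, so its derivative $\dot Q$ at $0$ in the direction $\vf$ satisfies $\|\dot Q\|_{-1}\leq C\|\vf\|_3^2$. The formulae in the proof of Lemma \ref{lem:smooth} give $\dot a=(4-iT_0)\vf$ and $\dot R=-\Zb^2\vf-Z^2\bar\vf$, so
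\[
\dot Q=L(4-iT_0)\vf+\tfrac16Z^2\Zb^2\vf+\tfrac16Z^4\bar\vf.
\]
Suppose $q\leq1$ or $q\geq p+4$. The slice conditions show that $(Z^4\bar\vf)_{p,q}$ equals $Z^2\Zb^2\vf_{p,q}$ if $q=p+4$, and is zero otherwise. Hence $\dot Q_{p,q}=\mu_{p,q}\vf_{p,q}$, where
\[
\mu_{p,q}\geq(p-q+4)\lambda_{p,q}+\tfrac16(p+1)(p+2)(q-1)q.
\]
Both terms are nonnegative. The first is at least $C^{-1}(p+1)^2(q+1)^2$ when $q\leq1$, and the second is at least this large when $q\geq p+4$. Thus $\|\vf\|_3\leq C\|\dot Q\|_{-1}\leq C\|\vf\|_3^2$, and $\vf=0$.
\end{remark}

\end{document}
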